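\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gro}{\mathrm{GRO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\naturals}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem*{firstgen}{Theorem 1, First Generalisation}
\newtheorem*{fullgen}{Theorem 1, Full Generality}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Safe Testing without Least Favourable Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unwald, de Heide and Koolen express the best worst-case growth rate of an
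e-variable as a Kullback--Leibler divergence between two Bayes marginals. They
assume that a least favourable prior exists and that the offset in the criterion
is bounded. We remove both assumptions. In a dominated model in which each
alternative has a finite growth rate, their formula holds for every offset and an
optimal e-variable exists; when the value is finite, it can be chosen as a limit of
Bayes factors. When infinite growth rates are allowed, we give a necessary and
sufficient condition for the formula. For a simple null it holds for every Borel
alternative. Without a reference measure the theorem is false for Borel
e-variables. For universally measurable e-variables it is equivalent to the
existence of a medial limit, and hence independent of ZFC. We also show that the
Bayesian $t$-test is growth-optimal for every prior on the effect size, including
Jeffreys' Cauchy prior.
\end{abstract}

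\section{Introduction and Overview}

Let a null hypothesis $\cH_0=\{P_\theta:\theta\in\Theta_0\}$ and an alternative
$\cH_1=\{P_\theta:\theta\in\Theta_1\}$ be given on a sample space $\cY$. An
\emph{e-variable} is a measurable $E:\cY\to[0,\infty]$ with $\Exp_\theta[E]\le1$
for all $\theta\in\Theta_0$. We write $\cE$ for the set of e-variables.
\citet{GHK}, GHK from now on, propose to choose $E$ by its worst-case growth rate
relative to an \emph{offset} $f:\Theta_1\to\reals$:
\begin{equation}\label{eq:V}
V_f:=\sup_{E\in\cE}\ \inf_{\theta\in\Theta_1}\big(\Exp_\theta[\log E]-f(\theta)\big).
\end{equation}
We call $E$ \emph{optimal} if it achieves this supremum. Taking $f=0$ gives their
GROW criterion. Taking $f(\theta)=\gro(\theta):=\sup_{E\in\cE}\Exp_\theta[\log E]$
gives their REGROW criterion. The main theorem of GHK states conditions under which
an optimal e-variable exists, is a Bayes factor, and has value $V_f$ equal to
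\begin{equation}\label{eq:J}
J_f:=\inf_{W_1}\ \inf_{W_0}\ \big(D(P_{W_1}\|P_{W_0})-f(W_1)\big).
\end{equation}
Here $W_j$ ranges over priors on $\Theta_j$, $P_W$ is the Bayes marginal, $D$ is
the Kullback--Leibler (KL) divergence and $f(W)=\int f\,dW$.

\paragraph{Motivation}
GHK require a common reference measure, full support, finite KL divergence between
any two alternatives, a bounded offset, and a \emph{least favourable prior}: the
infimum over $W_1$ must be attained, possibly after coarsening the data. The last
two conditions are the most restrictive. A minimising sequence of priors can drift
off along a nuisance parameter, and $\gro(\theta)$ is often unbounded. The most
general result so far, by \citet{RLRR}, places no conditions on the hypotheses. It
does however restrict \eqref{eq:V} to bounded e-variables and bounded offsets, it
replaces Bayes marginals by finitely additive measures, and it does not provide an
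optimal e-variable. One would like \eqref{eq:V} and \eqref{eq:J} to agree just as
they stand. We determine how far this is true.

\paragraph{Overall Contribution and Contents}
Our main result, Theorem~\ref{thm:main}, comes in three versions.
Section~\ref{sec:gro} treats a simple alternative and shows that ordinary priors on
the null suffice, even without a reference measure. Section~\ref{sec:dom} treats
dominated models. If every $\gro(\theta)$ is finite, then $V_f=J_f$ for all $f$ and
an optimal e-variable exists. For REGROW this leaves no hypothesis beyond
domination, because finiteness is needed to define the criterion. Without
finiteness we obtain an exact condition for $V_f=J_f$. Section~\ref{sec:full} drops
domination. For a simple null nothing beyond measurability is then needed, while
for a general null we need a set-theoretic object, a medial limit.
Section~\ref{sec:sharp} shows that the remaining hypotheses cannot be dropped, and
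gives a corrected formula for $V_f$ that holds for arbitrary $\cH_0$ and $\cH_1$.
Sections~\ref{sec:related} and~\ref{sec:disc} discuss earlier work and open
problems. The longer proofs are in the appendices.

\section{The GRO e-Variable without a Reference Measure}\label{sec:gro}

\paragraph{Mathematical Preliminaries}
Each $\Theta_j$ is nonempty and carries a $\sigma$-algebra that contains the
singletons and makes all maps $\theta\mapsto P_\theta(A)$ measurable. A prior is a
countably additive probability measure, and $\Exp_W$ is expectation under $P_W$. In
\eqref{eq:J} we only admit $W_1$ under whose completion $f$ is integrable. A
hypothesis is \emph{dominated} if its members are absolutely continuous with
respect to one $\sigma$-finite measure, or equivalently one probability measure. We
call $\cH_j$ \emph{Borel} if $\cY$ and $\Theta_j$ are standard Borel spaces. This
covers every Borel set of distributions on a Polish space.

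We set $\Exp_Q[\log E]=-\infty$ when the negative part is not integrable. The
function $\gro(Q):=\sup_{E\in\cE}\Exp_Q[\log E]$ is convex in $Q$. Mixing with the
constant $1$ shows that both $\gro(Q)$ and $V_f$ are unchanged if we restrict to
e-variables bounded away from $0$. In $\gro(Q)$ we may also require them to be
bounded, by monotone convergence. We use the standard inequality
\begin{equation}\label{eq:DV}
\Exp_Q[\log X]\le D(Q\|P)+\log\Exp_P[X]\qquad(X\ge0,\ 0<\Exp_P[X]<\infty).
\end{equation}
Applying Tonelli's theorem and \eqref{eq:DV} to $E+\eta$ and letting
$\eta\downarrow0$ gives
\begin{equation}\label{eq:weak}
V_f\ \le\ \Phi(W_1):=\gro(P_{W_1})-f(W_1)\ \le\ D(P_{W_1}\|P_{W_0})-f(W_1).
\end{equation}
In particular $V_f\le J_f$ always holds. Finally, \citet{LRR} prove that for every
$\cH_0$ and every $Q$ there is a $Q$-a.s.\ positive e-variable $E^*_Q$, the
\emph{numeraire}, such that, with $\infty/\infty=1$,
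\begin{equation}\label{eq:num}
\Exp_Q[E/E^*_Q]\le1\quad\text{for all }E\in\cE.
\end{equation}
It achieves $\gro(Q)$.

\begin{theorem}\label{thm:main}
Suppose $\cH_0$ is dominated or Borel. Then for every distribution $Q$,
\[
\gro(Q)=\inf_{W_0}D(Q\|P_{W_0}),
\]
whether or not either side is finite.
\end{theorem}

GHK prove this for a dominated null and a $Q$ of full support, assuming that the
right-hand side is finite. \citet{LRR} need no assumptions, but take the infimum
over all measures under which every e-variable has integral at most $1$.
Theorem~\ref{thm:main} says that this larger set does not lower the infimum.

\section{GROW and REGROW e-Variables in Dominated Models}\label{sec:dom}

Call $E$ \emph{admissible} if no e-variable has growth rate at least as large for
all $\theta\in\Theta_1$ and strictly larger for some. The last part of the next
theorem uses the following condition.
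\begin{quote}
\textbf{(C)} If $A\subseteq\Theta_1$ is measurable and $\gro(P_W)=\infty$ for every
prior $W$ on $A$, then some e-variable $G$ has $\Exp_\theta[\log G]=\infty$ for all
$\theta\in A$.
\end{quote}

\begin{firstgen}
Suppose that $\cH_0$ is dominated, or that $\cH_0$ is Borel and $\cH_1$ is
dominated.
\begin{enumerate}
\item[(a)] If $\gro(\theta)<\infty$ for all $\theta\in\Theta_1$, then for every
$f:\Theta_1\to\reals$ an optimal e-variable exists and $V_f=J_f$. Finitely supported
$W_1$ suffice in \eqref{eq:J}.
\item[(b)] If moreover $V_f>-\infty$, then there are an admissible optimal
e-variable $E^f$ and priors $W_{1,n},W_{0,n}$ such that
\[
D(P_{W_{1,n}}\|P_{W_{0,n}})-f(W_{1,n})\to V_f,\qquad
\frac{dP_{W_{1,n}}}{dP_{W_{0,n}}}\to E^f\quad
\text{$P_\theta$-a.s.\ for all $\theta\in\Theta_1$.}
\]
\item[(c)] Without the finiteness assumption, $V_f=J_f$ holds for all measurable $f$
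if and only if \textup{(C)} holds.
\end{enumerate}
If $\cH_1$ is dominated and $\cH_0$ is arbitrary, then (a) and (c) remain true with
$J_f$ replaced by $\inf_{W_1}\Phi(W_1)$.
\end{firstgen}

Suppose $V_f$ is finite and a least favourable prior does exist, so that
$\Phi(W_1^*)=V_f$. Then every optimal e-variable achieves $\gro(P_{W_1^*})$. By
strict concavity it agrees $P_{W_1^*}$-a.s.\ with the numeraire of $P_{W_1^*}$, which
is the Bayes factor of GHK. Part (b) is what remains of this description when no
such prior exists. Condition (C) is usually easy to check:

\begin{corollary}\label{cor:R}
Suppose $\cH_0$ is dominated or Borel, and some distribution $R$ satisfies
$D(P_\theta\|R)<\infty$ for all $\theta\in\Theta_1$. Then $V_f=J_f$ for every
measurable $f$.
\end{corollary}

Under the finite KL condition of GHK, any member of $\cH_1$ can serve as $R$. So
that condition already gives $V_f=J_f$ in their setting. The existence of an
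optimal e-variable, however, can fail if a single growth rate is infinite.

\begin{example}[Gaussian location]\label{ex:gauss}
Let $\cH_0=\{N(0,1)\}$ and $\cH_1=\{N(1,1),Q\}$, where $Q=\int N(\theta,1)\,dW(\theta)$
and $W$ has mean $0$ and infinite variance. The e-variable $e^{Y^2/4}/\sqrt2$ has
infinite growth rate under $Q$. Mixing a little of it into $e^{Y-1/2}$ shows that
$V_0=1/2$. Only $e^{Y-1/2}$ has growth rate $1/2$ under $N(1,1)$, and its growth rate
under $Q$ is $-1/2$. Hence no e-variable is optimal.

It follows that the last version of Theorem~1 in the arXiv text of GHK, which allows
any convex set of priors, needs an additional hypothesis. The segment from the point
prior at $1$ to $W$ meets all its conditions, with least favourable prior the point
prior.
\end{example}

\begin{example}[The $t$-test with any prior]\label{ex:t}
Let $Y=(Y_1,\dots,Y_n)$, $n\ge2$, be i.i.d.\ $N(\delta\sigma,\sigma^2)$ with unknown
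$\sigma>0$. Under $\cH_0$, $\delta=0$. Under $\cH_1=\{Q_\sigma:\sigma>0\}$, $\delta$ is
drawn from a fixed prior. Put $U=Y/\|Y\|$ and $Z=\log(\|Y\|/\sigma)$. The laws $P$ and
$Q$ of $(U,Z)$ under the two hypotheses do not depend on $\sigma$. The right Haar
Bayes factor is the likelihood ratio of $U$, with constant growth rate
$d=D(Q^U\|P^U)$. It is known to be GROW if the prior has a moment of order
$2+\epsilon$ \citep{PLHG}, and GHK leave the Cauchy prior open. In fact $V_0=J_0=d$
for \emph{every} prior.

Since $d\le V_0\le J_0$, we need only show $J_0\le d$ when $d<\infty$. Let $S$ be the
distance from $U$ to the line through $(1,\dots,1)$. Then $\Exp_P[S^{-1/2}]<\infty$, so
$\log S$ is $Q$-integrable by \eqref{eq:DV}. As $Se^Z$ has a $\chi_{n-1}$ distribution
under $Q$, we get $\Exp_Q|Z|<\infty$. Let $W_0$ and $W_1$ both give $\log\sigma$ the
density $\frac\epsilon2e^{-\epsilon|s|}$. Its translates by $z$ and $z'$ have KL
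divergence at most $\epsilon|z-z'|$. The chain rule for $(U,\log\|Y\|)$, the
independence of $U$ and $Z$ under $P$, and joint convexity of $D$ now give
\[
D(P_{W_1}\|P_{W_0})\le d+\epsilon\,\big(\Exp_Q|Z|+\Exp_P|Z|\big).
\]
Letting $\epsilon\downarrow0$ proves the claim.
\end{example}

\section{Theorem~\ref{thm:main} in Full: General Borel Hypotheses}\label{sec:full}

Call $\cH_0$ \emph{uniformly dominated} if there is a probability measure $\mu$ such
that $\sup_{\theta\in\Theta_0}P_\theta(A)\to0$ as $\mu(A)\to0$. Simple nulls have this
property, and so do all nulls that are compact in total variation.

For other nulls we allow \emph{universally measurable} e-variables, that is,
functions measurable for the completion of every distribution on $\cY$. Let
$\overline V_f$ be the value \eqref{eq:V} over this class. Such a function agrees, under
any given distribution, almost surely with a smaller Borel function. Hence $\gro(Q)$
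does not change and \eqref{eq:weak} holds for $\overline V_f$ as well.

A \emph{medial limit} is a linear map $m:\ell^\infty\to\reals$ with
$\liminf\le m\le\limsup$ that is universally measurable on $[-1,1]^\naturals$ and
satisfies
\begin{equation}\label{eq:medial}
\int m(y)\,d\pi(y)=m\Big(\big(\textstyle\int y_n\,d\pi(y)\big)_n\Big)
\end{equation}
for every distribution $\pi$ on $[-1,1]^\naturals$. Mokobodzki showed that medial
limits exist under the continuum hypothesis \citep{Meyer}.

\begin{fullgen}
Let $\cH_0$, $\cH_1$ and $f:\Theta_1\to\reals$ be Borel.
\begin{enumerate}
\item[(a)] If $\cH_0$ is uniformly dominated, then $V_f=J_f$.
\item[(b)] If a medial limit exists and $\gro(\theta)<\infty$ for all
$\theta\in\Theta_1$, then $\overline V_f=J_f$, and some universally measurable
e-variable achieves this value.
\end{enumerate}
\end{fullgen}

In (a) the alternatives may be mutually singular, and each may have infinite
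divergence from the null. For instance, let the null be uniform on $[0,1]$ and let
$\cH_1$ consist of the point masses. Then $V_f=-\log\int_0^1e^{f}$, and (a) reduces to
the Gibbs variational principle.

\section{Where Priors Do Not Suffice}\label{sec:sharp}

\paragraph{Infinite growth rates}
For a composite null, (C) can fail even on a countable sample space.

\begin{example}[$V_0=0$ and $J_0=\infty$]\label{ex:count}
Let $\cY$ consist of the pairs $(i,I)$, with $i\ge1$ and $I$ a nonempty finite
interval of positive integers. Put $N_i=2^{4^i}$. The null consists, for all $i$, of
the uniform distributions on $N_i$ points $(i,I)$ with pairwise disjoint intervals.
Let $\Theta_1$ be the Borel set of strictly increasing sequences of positive
integers, and let $P_\theta$ put mass $2^{-i}$ on $(i,[\theta_i,\theta_{i+1}))$.

An e-variable $E$ cannot have $E(i,I)>1$ on $N_i$ disjoint intervals. So there are
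$a_i$ with $E(i,I)\le1$ whenever $\min I\ge a_i$. If $\theta_i\ge a_i$ for all $i$,
then $\Exp_\theta[\log E]\le0$. Thus $V_0=0$. On the other hand,
$X_n(i,I)=N_i1_{\{n\in I\}}$ is an e-variable, and
$\Exp_\theta[\log(1+X_n)]\ge2^i\log2$ when $\theta_i\le n<\theta_{i+1}$. This tends to
infinity with $n$ for every $\theta$. By Fatou's lemma $\gro(P_W)=\infty$ for every
prior $W$, so $J_0=\infty$.
\end{example}

\paragraph{No reference measure}
Let $\cY=[-1,1]^\naturals$, with coordinates $Y_n$. Put
$v=\frac34\log\frac32+\frac14\log\frac12\approx0.13$ and consider the Borel hypotheses
\begin{equation}\label{eq:hyp}
\begin{aligned}
\cH_0&=\big\{P:\limsup\nolimits_n\Exp_P[Y_n]\le0\big\},\\
\cH_1&=\big\{Q:\Exp_Q[\log(1+Y_n/2)]\ge v\text{ for all }n\big\}.
\end{aligned}
\end{equation}
The \emph{filter dichotomy} is the following statement. For every proper filter
$\mathcal F$ on $\naturals$ containing the cofinite sets, there is a finite-to-one
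$\varphi:\naturals\to\naturals$ such that $\{A:\varphi^{-1}(A)\in\mathcal F\}$ is the
cofinite filter or an ultrafilter. It is consistent relative to ZFC \citep{BL}.

\begin{theorem}\label{thm:ind}
For the hypotheses \eqref{eq:hyp}, every e-variable is bounded by $2$, and $J_0=v$
with the infimum attained. Moreover:
\begin{enumerate}
\item[(a)] $V_0=0$.
\item[(b)] A universally measurable e-variable with worst-case growth rate $v$ exists
if and only if a medial limit exists.
\item[(c)] The filter dichotomy implies $\overline V_0=0$.
\end{enumerate}
\end{theorem}

So part (b) of the fully general Theorem~\ref{thm:main} is false for Borel
e-variables, and its conclusion for all Borel models with finite growth rates is
\emph{equivalent} to the existence of a medial limit. The value $\overline V_0$ is $v$
under the continuum hypothesis and $0$ under the filter dichotomy. Hence ZFC, if
consistent, does not decide whether $\overline V_0=J_0$.

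\paragraph{A formula for arbitrary hypotheses}
For a finitely additive probability $\nu$ on $\cY$, let $D^*(\nu)$ be the supremum of
$\int\log E\,d\nu$ over bounded e-variables. \citet[Section~3]{RLRR} show that this is
the least KL divergence from $\nu$ to the weak-$*$ closed convex hull of $\cH_0$ among
finitely additive measures. They remark that a duality without restrictions does not
appear to be possible for unbounded e-variables. It becomes possible if one adds a
term for the growth contributed by arbitrarily large payoffs. For a finitely additive
probability $\Pi$ on all subsets of $\Theta_1$, put $P_\Pi(A)=\int P_\theta(A)\,d\Pi$
and
\[
\tau(\Pi)=\sup_{E\in\cE}\ \lim_{K\to\infty}\int\Exp_\theta[\log^+(E/K)]\,d\Pi(\theta),
\]
where $\int h\,d\Pi:=\sup_M\int(h\wedge M)\,d\Pi$ for $h$ bounded below.

\begin{proposition}\label{prop:fa}
For arbitrary $\cH_0$ and $\cH_1$ and every bounded $f$,
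\[
V_f=\min_\Pi\big(D^*(P_\Pi)+\tau(\Pi)-f(\Pi)\big).
\]
\end{proposition}

\section{Earlier and Related Work}\label{sec:related}

\paragraph{Growth-optimal e-variables}
For a simple alternative, the theorem of GHK was extended by \citet{LGH} and
\citet{LRR}. For a simple null with finite divergences, the identity $V_f=J_f$ goes
back to \citet{Topsoe} for $f=0$ and to \citet{Haussler} for $f=\gro$.

The closest work is \citet{RLRR}, which parallels the results of \citet{LRR2} on
tests. Besides their duality for bounded e-variables, they prove duality for
unbounded ones with $f=0$ in several cases. One is a simple null with finite
divergences. Another assumes a joint information projection whose null component is
at finite divergence from every alternative. In both cases $\cH_1$ is dominated and
all growth rates are finite, so the value identities follow from
Section~\ref{sec:dom}. Their results under compactness assumptions are complementary
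to ours. They also show that for a simple null with infinite divergences, the
infimum over a convex $\cH_1$ can give the wrong value. By Section~\ref{sec:full},
passing to all Bayes marginals repairs this for every Borel $\cH_1$. \citet{AC}
compute GROW and REGROW e-variables for a bounded mean.

\paragraph{Methods}
Lemma~\ref{lem:cc} below is the convex compactness of \citet{Zit}, proved as in
\citet[Lemma~A1.1]{DS}. Its use for maximin problems is familiar from robust utility
maximisation in dominated models \citep{SW}. That admissible procedures are limits of
Bayes procedures is a classical theme \citep{Stein}. Lemma~\ref{lem:cap} is the
argument behind Choquet's capacitability theorem. \citet{BCK} combine capacitability
with medial limits in robust utility maximisation, where it is applied to a random
endowment; we apply it to the two parameter sets. Our treatment of uniformly
dominated nulls follows the pattern of the duality for Fuglede's modulus by
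\citet{ADS}. The category argument in Theorem~\ref{thm:ind}(a) is in the spirit of
\citet{Blackwell}. Part (c) adapts the proof by \citet{Larson} that the filter
dichotomy excludes medial limits.

\section{Discussion and Open Problems}\label{sec:disc}

In dominated models with finite growth rates, one can speak of a GROW or REGROW
e-variable without first verifying that a least favourable prior exists. Finitely
supported priors on the alternative certify near-optimality to any desired accuracy.
Our proofs do not bound the number of support points, and we do not claim uniqueness
in the absence of a least favourable prior. Section~\ref{sec:full} needs a Borel
offset, which for $f=\gro$ has to be checked separately. Finally, we do not know
whether the identity $\overline V_f=J_f$ for all Borel models with finite growth rates,
without attainment, already implies that a medial limit exists.

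\begin{thebibliography}{99}\small
\bibitem[Ambrosio et~al.(2015)]{ADS} L.~Ambrosio, S.~Di~Marino and G.~Savar\'e. On the
duality between $p$-modulus and probability measures. \emph{J. Eur. Math. Soc.} 17, 2015.
\bibitem[Arnold and Clerico(2026)]{AC} S.~Arnold and E.~Clerico. Optimal e-values for
testing the mean of a bounded random variable against a composite alternative.
arXiv:2601.11347, 2026.
\bibitem[Bartl et~al.(2019)]{BCK} D.~Bartl, P.~Cheridito and M.~Kupper. Robust expected
utility maximization with medial limits. \emph{J. Math. Anal. Appl.} 471, 2019.
\bibitem[Blackwell(1980)]{Blackwell} D.~Blackwell. There are no Borel SPLIFs.
\emph{Ann. Probab.} 8, 1980.
\bibitem[Blass and Laflamme(1989)]{BL} A.~Blass and C.~Laflamme. Consistency results
about filters and the number of inequivalent growth types. \emph{J. Symb. Logic} 54, 1989.
\bibitem[Delbaen and Schachermayer(1994)]{DS} F.~Delbaen and W.~Schachermayer. A general
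version of the fundamental theorem of asset pricing. \emph{Math. Ann.} 300, 1994.
\bibitem[Gr\"unwald et~al.(2024)]{GHK} P.~Gr\"unwald, R.~de~Heide and W.~M.~Koolen. Safe
testing. \emph{J. R. Stat. Soc. B} 86, 2024. arXiv:1906.07801.
\bibitem[Haussler(1997)]{Haussler} D.~Haussler. A general minimax result for relative
entropy. \emph{IEEE Trans. Inform. Theory} 43, 1997.
\bibitem[Kechris(1995)]{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.
\bibitem[Lardy et~al.(2024)]{LGH} T.~Lardy, P.~Gr\"unwald and P.~Harremo\"es. Reverse
information projections and optimal e-statistics. \emph{IEEE Trans. Inform. Theory} 70, 2024.
\bibitem[Larson(2009)]{Larson} P.~B.~Larson. The filter dichotomy and medial limits.
\emph{J. Math. Log.} 9, 2009.
\bibitem[Larsson et~al.(2025)]{LRR} M.~Larsson, A.~Ramdas and J.~Ruf. The numeraire
e-variable and reverse information projection. \emph{Ann. Statist.} 53, 2025.
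\bibitem[Larsson et~al.(2026)]{LRR2} M.~Larsson, A.~Ramdas and J.~Ruf. A complete
characterization of testable hypotheses. arXiv:2601.05217, 2026.
\bibitem[Meyer(1973)]{Meyer} P.-A.~Meyer. Limites m\'ediales, d'apr\`es Mokobodzki.
\emph{S\'eminaire de Probabilit\'es VII}, Springer, 1973.
\bibitem[P\'erez-Ortiz et~al.(2024)]{PLHG} M.~F.~P\'erez-Ortiz, T.~Lardy, R.~de~Heide and
P.~Gr\"unwald. E-statistics, group invariance and anytime-valid testing.
\emph{Ann. Statist.} 52, 2024.
\bibitem[Ram et~al.(2026)]{RLRR} A.~Ram, M.~Larsson, J.~Ruf and A.~Ramdas. Strong duality
for the GROW criterion. arXiv:2606.24768, 2026.
\bibitem[Schied and Wu(2005)]{SW} A.~Schied and C.-T.~Wu. Duality theory for optimal
investments under model uncertainty. \emph{Statist. Decisions} 23, 2005.
\bibitem[Stein(1955)]{Stein} C.~Stein. A necessary and sufficient condition for
admissibility. \emph{Ann. Math. Statist.} 26, 1955.
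\bibitem[Tops{\o}e(1979)]{Topsoe} F.~Tops{\o}e. Information-theoretical optimization
techniques. \emph{Kybernetika} 15, 1979.
\bibitem[\v{Z}itkovi\'c(2010)]{Zit} G.~\v{Z}itkovi\'c. Convex compactness and its
applications. \emph{Math. Financ. Econ.} 3, 2010.
\end{thebibliography}

\appendix
\section{Theorem~\ref{thm:main} and its Corollary}

\subsection{Tools}

\begin{lemma}\label{lem:tail}
Let $t_Q(K)=\sup_{E\in\cE}\Exp_Q[\log^+(E/K)]$. Then $\gro(Q)<\infty$ if and only if
$t_Q(K)\to0$ as $K\to\infty$. In that case:
\begin{enumerate}
\item[(i)] $\gro(Q')<\infty$ for every distribution $Q'\le cQ$, $c<\infty$;
\item[(ii)] if $E_n\in\cE$ and $E_n\to E$ $Q$-a.s., then
$\Exp_Q[\log E]\ge\limsup_n\Exp_Q[\log E_n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
One direction follows from $\gro(Q)\le\log K+t_Q(K)$. For the other, suppose
$t_Q(K)>\delta>0$ for all $K$. Choose $E_k\in\cE$ with
$\Exp_Q[\log^+(E_k/4^k)]>\delta$. The e-variable $G=\frac12+\sum_{k\ge1}2^{-k-1}E_k$
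has $\Exp_Q[\log^+(G/2^{k-1})]>\delta$ for all $k$, so $\Exp_Q[\log G]=\infty$.
Statement (i) follows from $t_{Q'}\le c\,t_Q$. For (ii), apply the reverse Fatou lemma
to $\log(E_n\wedge K)=\log E_n-\log^+(E_n/K)$ and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cc}
Let $\mu$ be a probability measure. Let $(C_i)$ be a family of nonempty convex sets of
measurable functions $\cY\to[0,\infty]$, such that the intersection of any two contains
a member of the family. Then some function lies in the closure of every $C_i$ for
convergence in $\mu$-probability in the compact space $[0,\infty]$.
\end{lemma}
\begin{proof}
This convergence is given by the complete pseudometric
$d(X,X')=\|e^{-X/2}-e^{-X'/2}\|_{L^2(\mu)}$, and
\[
d(X,X')^2=\Exp_\mu[e^{-X}]+\Exp_\mu[e^{-X'}]-2\Exp_\mu[e^{-(X+X')/2}].
\]
Let $s_i=\inf_{X\in C_i}\Exp_\mu[e^{-X}]$ and $s=\sup_is_i$. The set
$\{X\in C_i:\Exp_\mu[e^{-X}]\le s+1/n\}$ is nonempty, with squared diameter at most
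$2(s-s_i)+2/n$. These sets form a Cauchy filter base, whose limit is as required.
\end{proof}

In particular, if $C_1\supseteq C_2\supseteq\cdots$, we can pick $X_n\in C_n$ that
converge $\mu$-a.s.

\begin{lemma}\label{lem:mm}
Let $\mathcal C$ be a set of continuous real functions on a compact metric space, such
that every convex combination of members is bounded above by a member. If for every
prior $W$ some $h\in\mathcal C$ has $\int h\,dW>0$, then some $h\in\mathcal C$ is
strictly positive.
\end{lemma}
\begin{proof}
Otherwise the convex hull of $\mathcal C$ misses the open cone of strictly positive
functions. The Hahn--Banach and Riesz theorems then give a prior $W$ with
$\int h\,dW\le0$ for all $h\in\mathcal C$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let some subsets of a Polish space $T$ be called good. Suppose that subsets and unions
of increasing sequences of good sets are good, and that every compact set has a good
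open neighbourhood. Then $T$ is good.
\end{lemma}
\begin{proof}
Suppose not, and fix a complete metric. Starting with $A_0=T$, choose $A_k$ not good by
intersecting $A_{k-1}$ with a finite union of closed balls of radius $1/k$. This is
possible because $A_{k-1}$ is an increasing union of such sets. The set
$A=\bigcap_kA_k$ is compact, and every sequence $t_k\in A_k$ has a subsequence
converging to a point of $A$. So a good open neighbourhood of $A$ contains some $A_k$,
a contradiction.
\end{proof}

For Borel hypotheses we give $\cY$ a compact metric topology that generates its
$\sigma$-algebra. We give $\Theta_j$ a Polish topology that generates its
$\sigma$-algebra, makes $\theta\mapsto P_\theta$ weakly continuous, and makes a Borel
offset continuous \citep[Theorems 15.6, 17.24 and 13.11]{Kechris}.

\begin{lemma}\label{lem:agg}
Let $\cY$ be compact metric, let $T$ be the disjoint union of nonempty Polish spaces
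$T_0,T_1$, and let $t\mapsto P_t$ be weakly continuous on $T$. Let $a:T_1\to\reals$ and
$K:T_1\to(0,\infty)$ be continuous, and let $u:[0,\infty)\to\reals$ be continuous,
concave and nondecreasing. For $X\ge0$ put
\[
h_X(t)=1-\Exp_t[X]\quad(t\in T_0),\qquad h_X(t)=\Exp_t[u(X\wedge K_t)]-a_t\quad(t\in T_1).
\]
Suppose that for all compactly supported priors $W_0$ on $T_0$ and $W_1$ on $T_1$, some
bounded Borel $X\ge0$ has $\int h_X\,dW_0>0$ and $\int h_X\,dW_1>0$.
\begin{enumerate}
\item[(i)] If $\{P_t:t\in T_1\}$ is dominated, some Borel $X$ has $h_X\ge0$ on $T$.
\item[(ii)] If a medial limit exists, some universally measurable $X$ has $h_X\ge0$ on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $A\subseteq T$ good if some $X$ with the required measurability has $h_X\ge0$ on
$A$. We check the conditions of Lemma~\ref{lem:cap}.

\emph{Compact sets.} A prior $W$ on a compact set $A$ is a convex combination of some
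$W_0$ and $W_1$. Approximate the corresponding $X$ boundedly and
$(P_{W_0}+P_{W_1})$-a.e.\ by nonnegative continuous functions. This gives a continuous
$X$ with $\int h_X\,dW>0$. For continuous $X$ the function $h_X$ is continuous, and
$X\mapsto h_X$ is concave. By Lemma~\ref{lem:mm}, some such $h_X$ is positive on $A$,
and hence on a neighbourhood of $A$.

\emph{Increasing unions.} Let $A_n\uparrow A$, and let $C_n$ be the nonempty convex set
of those $X$ with $h_X\ge0$ on $A_n$. In case (i), use Lemma~\ref{lem:cc} to pick
$X_n\in C_n$ converging almost surely under the dominating measure. Put
$X=\liminf_nX_n$ at every point of $\cY$. Then $h_X\ge0$ on $A\cap T_0$ by Fatou's
lemma, and on $A\cap T_1$ by bounded convergence.

In case (ii), pick any $X_n\in C_n$ and put $X=\sup_{M\in\naturals}m((X_n\wedge M)_n)$.
Compositions of universally measurable maps are universally measurable, so $X$ is.
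Since $m$ is positive and $m(\one)=1$ for $\one=(1,1,\dots)$, it satisfies Jensen's
inequality. Together with \eqref{eq:medial} this gives, for every distribution $P$ and
every $K$,
\begin{equation}\label{eq:lim}
\Exp_P[X]\le\limsup_n\Exp_P[X_n],\qquad
\Exp_P[u(X\wedge K)]\ge\liminf_n\Exp_P[u(X_n\wedge K)].
\end{equation}
Hence $h_X\ge0$ on $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Simplest Version}

By \eqref{eq:DV} we may assume $\gro(Q)<\infty$. Then $E^*_Q$ is $Q$-a.s.\ finite, so
$dP^*=dQ/E^*_Q$ defines a measure equivalent to $Q$. By \eqref{eq:num},
\begin{equation}\label{eq:eff}
\int E\,dP^*\le1\quad\text{for all }E\in\cE.
\end{equation}

\emph{Step 1: for each $\delta>0$ some $W_0$ has $P^*(A)\le P_{W_0}(A)+\delta$ for all
measurable $A$.} Suppose this fails for some $\delta$.

If $\cH_0$ is dominated, let $\mu$ dominate both $\cH_0$ and $Q$. The density of $P^*$
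is then outside the $L^1(\mu)$-closure of the convex set of functions lying below the
density of some $P_{W_0}$. Separation gives a bounded $X$, necessarily nonnegative, and
a number $c$ with $\int X\,dP^*>c>\sup_{\theta\in\Theta_0}\Exp_\theta[X]$. Then $X/c$
violates \eqref{eq:eff}.

If $\cH_0$ is Borel, choose for a given $W_0$ a set $A$ with
$P^*(A)>P_{W_0}(A)+\delta$. Then $X=1_A/(P_{W_0}(A)+\delta/2)$ satisfies
$X\le2/\delta$, $\Exp_{W_0}[X]<1$ and $\int X\,dP^*>1+\delta/2$. Apply
Lemma~\ref{lem:agg}(i) with $T_0=\Theta_0$, with $T_1$ a single point carrying
$P^*/P^*(\cY)$, and with $u(x)=P^*(\cY)x$, $K=2/\delta$ and $a=1+\delta/2$. The result
is an e-variable that violates \eqref{eq:eff}.

\emph{Step 2.} Fix $\epsilon\in(0,1)$. By Step 1 and $Q\ll P^*$, there are priors $W_n$
such that the density $L_n$ with respect to $P^*$ of the absolutely continuous part of
$P_{W_n}$ satisfies $Q(L_n<1-\epsilon)\le\epsilon2^{-n}$. Let $N$ be the first $n$ with
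$L_n\ge1-\epsilon$. Put $w_1=1-\epsilon$ and $w_n=\epsilon2^{1-n}$ for $n\ge2$. Then $N$
is a.s.\ finite and $Q(N=n)\le w_n$ for $n\ge2$. The prior $W_0=\sum_nw_nW_n$ has
$dP_{W_0}\ge(1-\epsilon)w_N\,dP^*$, so
\[
D(Q\|P_{W_0})\le\Exp_Q[\log E^*_Q]-2\log(1-\epsilon)+\sum_{n\ge2}w_n\log(1/w_n).
\]
The right-hand side tends to $\gro(Q)$ as $\epsilon\downarrow0$.\qed

\subsection{Proof of the First Generalisation and Corollary~\ref{cor:R}}

By the simplest version, $J_f=\inf_W\Phi(W)$ when $\cH_0$ is dominated or Borel. We
prove (a) and (c) for $J:=\inf_W\Phi(W)$, which also covers an arbitrary null. If $\mu$
dominates $\cH_0$ and $\gro(Q)<\infty$, then $Q\ll\mu$, because $1+\infty\cdot1_N$ is an
e-variable whenever $\mu(N)=0$. So in all cases there is a probability measure $\mu$
that dominates every marginal $P_W$ of the alternative with $\gro(P_W)<\infty$.

\emph{Part (a).} Let $J^{\rm fin}<\infty$ be the infimum of $\Phi$ over finitely
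supported priors. By \eqref{eq:weak}, $V_f\le J\le J^{\rm fin}$, so we may assume
$J^{\rm fin}>-\infty$. For finite nonempty $F\subseteq\Theta_1$ and $c<J^{\rm fin}$ let
\[
C_{F,c}=\{E\in\cE:\Exp_\theta[\log E]\ge f(\theta)+c\text{ for all }\theta\in F\}.
\]
This set is convex. It is nonempty by Lemma~\ref{lem:mm}, applied on $F$ to the
functions $\theta\mapsto\Exp_\theta[\log E]-f(\theta)-c$ with $E\in\cE$ bounded away
from $0$. By Lemma~\ref{lem:cc}, one function $E$ is a $\mu$-a.s.\ limit of a sequence
from each $C_{F,c}$. Choose as its version the pointwise $\liminf$ of one of these
sequences, so that $E\in\cE$ by Fatou's lemma. Lemma~\ref{lem:tail}(ii) gives
$E\in C_{F,c}$ for all $F$ and $c$. Thus $E$ is optimal and $V_f=J=J^{\rm fin}$.

\emph{Part (b).} By the Halmos--Savage lemma there are $\theta_1,\theta_2,\dots$ in
$\Theta_1$ such that $R=\sum_iw_iP_{\theta_i}$ dominates $\cH_1$ for any positive
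probability weights. Choose them with
$\sum_iw_i(\gro(\theta_i)+|f(\theta_i)|)<\infty$, and call this prior $W_R$. Then
$\gro(R)<\infty$, and
\[
b:=\sup\{\Exp_R[\log E]:E\text{ optimal}\}
\]
is finite. Add $R$ to $\cH_1$ as a new alternative, with offset $b-V_f+\delta$.

For $\delta=0$ the enlarged problem has value $V_f$. So (a) gives an optimal $E^f$ with
$\Exp_R[\log E^f]=b$. If $E$ has growth rate at least that of $E^f$ for all $\theta$,
then $(E+E^f)/2$ is optimal. By strict concavity it would beat $b$ unless $E=E^f$
$R$-a.s. Hence $E^f$ is admissible.

For $\delta>0$ the enlarged problem has value less than $V_f$, since otherwise (a)
would give an optimal e-variable that beats $b$. By (a) again, there are
$\epsilon\in[0,1]$ and a finitely supported $W'$ on $\Theta_1$ such that
$\widetilde W=(1-\epsilon)W'+\epsilon W_R$ satisfies
\[
\gro(P_{\widetilde W})<V_f+(1-\epsilon)f(W')+\epsilon(b-V_f+\delta).
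\]
Here $\epsilon>0$ by \eqref{eq:weak}. Consider the convex function
$\rho(W)=\gro(P_W)-\Exp_W[\log E^f]$. As
$\Exp_{\widetilde W}[\log E^f]\ge(1-\epsilon)(V_f+f(W'))+\epsilon b$, we have
$\rho(\widetilde W)<\epsilon\delta$.

Choose $t\in(0,1)$ with $t(\Phi(\widetilde W)-V_f)\le\delta$. Then choose a finitely
supported $W''$ with $\Phi(W'')\le V_f+t\epsilon\delta$, so that
$\rho(W'')\le t\epsilon\delta$. By convexity, $W_1=(1-t)W''+t\widetilde W$ satisfies
\[
\Phi(W_1)\le V_f+2\delta,\qquad\rho(W_1)\le2t\epsilon\delta,\qquad P_{W_1}\ge t\epsilon R.
\]
The simplest version gives $W_0$ with
$D(P_{W_1}\|P_{W_0})\le\gro(P_{W_1})+t\epsilon\delta$. Let $B=dP_{W_1}/dP_{W_0}$ and
$Z=E^f/B$. Then $\Exp_{W_1}[Z]\le\Exp_{W_0}[E^f]\le1$ and
$\Exp_{W_1}[-\log Z]\le3t\epsilon\delta$. Since $z-1-\log z\ge0$, it follows that
\[
\Exp_R[Z-1-\log Z]\le3\delta,\qquad D(P_{W_1}\|P_{W_0})-f(W_1)\le V_f+3\delta.
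\]
Take $\delta=2^{-n}$. Then $\sum_n(Z_n-1-\log Z_n)<\infty$ $R$-a.s., so $Z_n\to1$
$R$-a.s. This proves (b).

\emph{Part (c).} By Lemma~\ref{lem:tail}(i), finiteness of $\gro(P_W)$ is preserved when
$W$ is conditioned on a set of positive measure.

Suppose $V_f=J$ for all measurable $f$, and let $A$ be as in (C). Every prior with
$W(A)>0$ has $\gro(P_W)=\infty$. So $J\ge0$ for $f=k^21_A$, and some $E_k\in\cE$ has
$\Exp_\theta[\log E_k]\ge k^2-1$ on $A$. Then $G=\sum_{k\ge1}2^{-k}E_k$ has infinite
growth rate on $A$.

Conversely, assume (C). Let $\cW'$ be the convex set of priors under which $f$ is
integrable and $\gro(P_W)<\infty$. Any prior with $\gro(P_W)<\infty$ becomes a member of
$\cW'$ after conditioning on a set $\{|f|\le M\}$. So if $\cW'$ is empty, (C) applies to
$\Theta_1$ and gives $V_f=\infty$. Otherwise we may assume $J$ is finite. Apply (a) to
the dominated alternative $\{P_W:W\in\cW'\}$ with offset $f(W)$. This gives $E\in\cE$
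with $\Exp_W[\log E]\ge J+f(W)$ for all $W\in\cW'$. For $\eta>0$, the measurable set
\[
A=\{\theta\in\Theta_1:\Exp_\theta[\log(E+\eta)]<J+f(\theta)\}
\]
therefore carries no member of $\cW'$, and hence no prior with $\gro(P_W)<\infty$. Take
$G$ from (C). The e-variable $(E+\eta+\eta G)/(1+2\eta)$ shows that
$V_f\ge J-\log(1+2\eta)$.\qed

\paragraph{Proof of Corollary~\ref{cor:R}}
The alternative is dominated by $R$. For $E\in\cE$ we have
$\log^+E\le\log^+E^*_R+\log(1+E/E^*_R)$ $R$-a.s. By \eqref{eq:DV} and \eqref{eq:num},
\[
\gro(\theta)\le\Exp_\theta[\log^+E^*_R]+D(P_\theta\|R)+\log2.
\]
Every $\theta$ in a set $A$ as in (C) has $\gro(\theta)=\infty$. So $G=(1+E^*_R)/2$
verifies (C).\qed

\subsection{Proof of the Fully General Version}

In both parts we may assume $J_f>-\infty$.

\emph{Part (a).} Fix a real $c<J_f$. Call $A\subseteq\Theta_1$ good if the value
\eqref{eq:V} with $\Theta_1$ replaced by $A$ is at least $c$. We check the conditions of
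Lemma~\ref{lem:cap}.

Let $A$ be compact and $W$ a prior on $A$. The simplest version gives an e-variable $E$,
bounded and bounded away from $0$, with $\Exp_W[\log E]>c+f(W)$. Take continuous $X_n$
with the same bounds that converge to $E$ $(\mu+P_W)$-a.e. Uniform domination gives
$\sup_{\theta\in\Theta_0}\Exp_\theta|X_n-E|\to0$. After rescaling $X_n$, we may therefore
take $E$ continuous. By Lemma~\ref{lem:mm}, one continuous positive e-variable has
$\Exp_\theta[\log E]>c+f(\theta)$ on $A$, and hence on a neighbourhood of $A$.

Now let $A_n\uparrow A$ be good sets. By Lemma~\ref{lem:cc} there are $\mu$-a.s.\
convergent $E_n\in\cE$ with $\Exp_\theta[\log E_n]\ge f(\theta)+c-1/n$ on $A_n$. Put
$E=\liminf_nE_n\in\cE$. Fix $\eta>0$ and let $N_n=\{E_n>E+\eta\}$. Then $\mu(N_n)\to0$.
Passing to a subsequence while keeping $E$, we may assume $P_\theta(N_n)\le4^{-n}$ for
all $\theta\in\Theta_0$. The function
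\[
G=1+\sum_{n\ge1}2^{-n}E_n+\sum_{n\ge1}2^n1_{N_n}
\]
has expectation at most $3$ under the null, and $E_n\le G^2$ on $N_n$. We claim that
$\Exp_\theta[\log(E+\eta G)]\ge f(\theta)+c$ for $\theta\in A$. We may assume the
left-hand side is finite. Then $\log G$ and $\log(E+\eta)$ are $P_\theta$-integrable. So
$P_\theta$-a.s.\ only finitely many $N_n$ occur, and $\limsup_nE_n\le E+\eta$. Also
$\log E_n\le\max\{\log(E+\eta),2\log G\}$. The reverse Fatou lemma proves the claim.
Since $(E+\eta G)/(1+3\eta)\in\cE$ and $\eta$ was arbitrary, $A$ is good.

\emph{Part (b).} By the simplest version, $J_f<\infty$. Fix $\epsilon>0$. Let $T_1$ be
the set of triples $t=(\theta,W_0,K)$, with $\theta\in\Theta_1$, $W_0$ a prior on
$\Theta_0$ and $K$ a positive integer, such that
\begin{equation}\label{eq:capK}
\Exp_\theta[\log^+(X/K)]\le\epsilon\quad
\text{for all continuous $X\ge0$ with $\Exp_{W_0}[X]<1$.}
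\end{equation}
Each $X$ imposes a closed condition, so $T_1$ is Polish when priors carry the weak
topology. By approximation, \eqref{eq:capK} extends to bounded Borel $X$.

Every $\theta$ occurs in some triple. Indeed, the simplest version gives $W_0$ with
$D(P_\theta\|P_{W_0})<\infty$. With $B=dP_\theta/dP_{W_0}$ we have
$\log^+(X/K)\le\log^+(B/\sqrt K)+X/(B\sqrt K)$. So the left-hand side of \eqref{eq:capK}
is at most $\Exp_\theta[\log^+(B/\sqrt K)]+1/\sqrt K$, which tends to $0$.

We apply Lemma~\ref{lem:agg}(ii) with $T_0=\Theta_0$, $P_t=P_\theta$, $K_t=K$,
$u(x)=\log(x+\epsilon)$ and $a_t=f(\theta)+J_f-3\epsilon$. To check its hypothesis, let
$W_1$ be compactly supported on $T_1$, with marginal $W$ on $\Theta_1$. The simplest
version gives a bounded $E\in\cE$ with $\Exp_W[\log E]>J_f+f(W)-\epsilon$. Then
$X=e^{-\epsilon}E$ has expectation less than $1$ under every null marginal. Moreover
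$u(X\wedge K)\ge\log X-\log^+(X/K)$, so \eqref{eq:capK} gives $\int h_X\,dW_1>0$.

Let $X$ now be the function provided by the lemma for $\epsilon=1/n$. Then
$E_n=(X+\epsilon)/(1+\epsilon)$ is a universally measurable e-variable with
$\Exp_\theta[\log E_n]\ge f(\theta)+J_f-4/n$ on $\Theta_1$. Put
$E=\sup_Mm((E_n\wedge M)_n)$. By \eqref{eq:lim}, $E$ is a universally measurable
e-variable, and for all $\eta>0$, $K$ and $\theta\in\Theta_1$,
\[
\Exp_\theta[\log((E\wedge K)+\eta)]\ge\liminf_n\Exp_\theta[\log(E_n\wedge K)]
\ge f(\theta)+J_f-t_{P_\theta}(K).
\]
The last step uses that $E_n$ agrees $P_\theta$-a.s.\ with a Borel e-variable. Let
$\eta\downarrow0$, then $K\to\infty$, and use Lemma~\ref{lem:tail}.\qed

\section{Proofs for Section~\ref{sec:sharp}}

\subsection{Proof of Theorem~\ref{thm:ind}}

The null contains $\frac12(\delta_y+\delta_{-y})$ for every $y$, so e-variables are
bounded by $2$. The alternative contains $Q_0=\frac34\delta_\one+\frac14\delta_{-\one}$,
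whose divergence from $\frac12(\delta_\one+\delta_{-\one})$ is $v$. For any priors,
\eqref{eq:DV} with $X=1+Y_n/2$ gives
$D(P_{W_1}\|P_{W_0})\ge v-\log(1+\Exp_{W_0}[Y_n]/2)$. The reverse Fatou lemma gives
$\limsup_n\Exp_{W_0}[Y_n]\le0$. Hence $J_0=v$. The constant $1$ shows $V_0\ge0$.

\emph{A linear bound.} Fix a universally measurable e-variable $E$. For
$x\in\ell^\infty$, let $q(x)$ be the supremum of $\sum_ia_i(E(y^i)-1)$ over all finite,
possibly empty, lists of $a_i>0$ and $y^i\in\cY$ with
$\limsup_n(\sum_ia_iy^i_n-x_n)\le0$. The function $q$ is superadditive and positively
homogeneous. The e-variable property gives $q(0)=0$, and $E\ge0$ gives
$q(x)\ge-\|x\|_\infty$. Therefore $q(x)\le-q(-x)\le\|x\|_\infty$. By Hahn--Banach there
is a linear $\nu\ge q$. The empty list shows that $\nu(x)\ge0$ if $\liminf_nx_n\ge0$.
With $\lambda=\nu(\one)\in[0,1]$ we obtain
\begin{equation}\label{eq:nu}
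\lambda\liminf_nx_n\le\nu(x)\le\lambda\limsup_nx_n,\qquad
E(y)\le1+\nu(y)\quad(y\in\cY).
\end{equation}

\emph{Part (b).} If a medial limit exists, the fully general Theorem~\ref{thm:main}
applies. Conversely, let $E$ have worst-case growth rate $v$. Under $Q_0$,
\eqref{eq:nu} gives $v\le\frac34\log(1+\lambda)+\frac14\log(1-\lambda)$. This forces
$\lambda=\frac12$ and $E(\pm\one)=1\pm\frac12$. For $y\in\cY$ put $r=\|y\|_\infty$ and
define $a$ by
\[
\tfrac14\log(1-r^2/4)+a\log\tfrac32+(\tfrac12-a)\log\tfrac12=v.
\]
Then $a$ is positive, increases with $r$, and equals $\frac12$ at $r=1$. The distribution
$\frac14(\delta_y+\delta_{-y})+a\delta_\one+(\frac12-a)\delta_{-\one}$ lies in $\cH_1$,
so $E(y)E(-y)\ge1-r^2/4$. With \eqref{eq:nu} and $|\nu(y)|\le\frac12$ we get
\[
1+\nu(y)\ \ge\ E(y)\ \ge\ \frac{1-r^2/4}{1-\nu(y)}\ \ge\ 1+\nu(y)-\frac{r^2}2.
\]
Thus $k(E(y/k)-1)\to\nu(y)$ uniformly on $\cY$, and $\nu$ is universally measurable
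there. Let $\pi$ be a distribution on $\cY$ with mean sequence $b$. The equal mixture of
$\delta_{-b/k}$ and the law of $Y/k$ under $\pi$ is in $\cH_0$. So
$\int E(y/k)\,d\pi+E(-b/k)\le2$, and in the limit $\int\nu\,d\pi\le\nu(b)$. Reflecting
$\pi$ gives equality. Hence $2\nu$ is a medial limit.

\emph{Parts (a) and (c).} Let $S=\{-1,1\}^\naturals$. Let $C$ be the set of $y\in S$ such
that $E(y')\le1$ for every $y'\in S$ differing from $y$ in at most finitely many places.
This set is invariant under finite changes. It is universally measurable, and Borel if
$E$ is. By \eqref{eq:nu} it contains $\{y\in S:\nu(y)\le0\}$.

For $z\in\{1,2,3,4\}^\naturals$ let $y^i(z)\in S$ have $n$th coordinate $-1$ exactly
when $z_n=i$. The distribution $\frac14\sum_i\delta_{y^i(z)}$ lies in $\cH_1$. So it
suffices to find $z$ with all four $y^i(z)$ in $C$, for then $E$ has growth rate at most
$0$ under this distribution.

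Suppose $E$ is Borel. Since $C\cup(-C)=S$, the set $C$ is not meagre. By the topological
zero-one law \citep[Theorem 8.47]{Kechris} it is comeagre. The four maps $y^i$ are
continuous and open, so the four preimages of $C$ are comeagre and have a common point.
This proves (a).

Now assume the filter dichotomy. If $\lambda=0$ then $C=S$, so let $\lambda>0$. Choose
$\varphi$ for the filter $\mathcal F=\{A:\nu(1_A)=\lambda\}$. If its image were the
cofinite filter, then $\nu(1_{\varphi^{-1}(A)})>0$ for every infinite $A$. This is
impossible: there are uncountably many infinite sets with pairwise finite intersections,
and $\nu$ is bounded, additive and zero on finite sets. So the image is an ultrafilter.

Hence for every $z$, one of the four sets $\{n:z_{\varphi(n)}=i\}$ is in $\mathcal F$.
For that $i$ we have $\nu(y^i(z\circ\varphi))=-\lambda$, and so
$y^i(z\circ\varphi)\in C$. Let $z$ have independent uniform coordinates. The four events
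$\{y^i(z\circ\varphi)\in C\}$ are measurable for the completed measure, cover the space,
and have equal probability. They are invariant under finite changes of $z$, because
$\varphi$ is finite-to-one. By Kolmogorov's zero-one law each has probability $1$. So
some $z\circ\varphi$ is as required, which proves (c).\qed

\subsection{Proof of Proposition~\ref{prop:fa}}

Let $\cE_+$ be the set of e-variables bounded away from $0$, and put
$h_E(\theta)=\Exp_\theta[\log E]-f(\theta)$. Every $\Pi$ satisfies
$\sup_{E\in\cE_+}\int h_E\,d\Pi\ge V_f$. If $V_f<\infty$, the bounded functions on
$\Theta_1$ lying below some $h_E$ form a convex set that misses the open set
$\{g\in\ell^\infty(\Theta_1):\inf g>V_f\}$. A separating functional is positive, and
after normalisation it is a $\Pi$ with $\int h_E\,d\Pi\le V_f$ for all $E\in\cE_+$. Thus
\[
V_f=\min_\Pi\ \sup_{E\in\cE_+}\int h_E\,d\Pi.
\]
Write $\log E=\log(E\wedge K)+\log^+(E/K)$ and let $K\to\infty$. This gives
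$\int h_E\,d\Pi=\alpha(E)+\beta(E)-f(\Pi)$, where
\[
\alpha(E)=\lim_K\int\log(E\wedge K)\,dP_\Pi,\qquad
\beta(E)=\lim_K\int\Exp_\theta[\log^+(E/K)]\,d\Pi.
\]
We have $\sup_{\cE_+}\alpha=D^*(P_\Pi)$ and $\sup_{\cE}\beta=\tau(\Pi)$. The two suprema
can be approached simultaneously. Indeed, for $E\in\cE_+$, $E'\in\cE$ and $\eta\in(0,1)$,
the mixture $E''=(1-\eta)E+\eta E'$ has $\alpha(E'')\ge\alpha(E)+\log(1-\eta)$ and
$\beta(E'')\ge\beta(E')$, because $\beta$ is monotone and invariant under scaling.\qed

\end{document}
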